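# Whittaker models determine the singular support of every dualizable G-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon and Færgeman proved that a nilpotent $G$-category has a nonzero generalized Whittaker model at each maximal orbit of its singular support. They left open whether nilpotence is needed. We remove both nilpotence and maximality: for every dualizable $G$-category, the Whittaker model at a nilpotent orbit is nonzero exactly when the orbit lies in the singular support. We also recover the non-nilpotent points of the singular support from Whittaker data, and we settle three further questions from their paper.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant form, and let $\mathcal N$ be the nilpotent cone. A *cone* will mean a closed, conical, $G$-stable subset of $\mathfrak g$. Write $U=U(\mathfrak g)$, and $D_G$ for the ring of differential operators on $G$. Then $D(G)$ is the unbounded derived category of $D_G$-modules. Cohomological shifts play no role and are suppressed.

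Let $\mathcal C$ be a dualizable DG category with a strong $G$-action. For $c\in\mathcal C$ and $\phi\in\mathcal C^\vee$, the matrix coefficient $\mathrm{MC}(c,\phi)\in D(G)$ is characterized by
$$\Gamma_{\rm dR}\big(G,\,B\otimes^!\mathrm{MC}(c,\phi)\big)=\phi(B\star c),\qquad B\in D(G).$$
For a cone $Z$, let $D_Z(G)$ consist of the complexes such that every coherent submodule of their cohomology has characteristic variety in $G\times Z$. Following [DF], $\mathrm{SS}(\mathcal C)$ is the smallest cone $Z$ such that all matrix coefficients lie in $D_Z(G)$. The category is *nilpotent* if $\mathrm{SS}(\mathcal C)\subset\mathcal N$.

For $e\in\mathcal N$, choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, with grading $\mathfrak g=\bigoplus\mathfrak g(i)$, and a Lagrangian $\ell\subset\mathfrak g(-1)$. Put $\mathfrak n=\ell\oplus\mathfrak g(\le-2)$, $N=\exp\mathfrak n$ and $\psi=(e,\cdot)|_{\mathfrak n}$. The generalized Whittaker model is $\mathrm{Whit}_e(\mathcal C)=\mathcal C^{N,\psi}$.

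### Previously known results

The best result we know is the main theorem of Dhillon and Færgeman.

**Theorem** ([DF, §1.7]). *Let $\mathcal C$ be nilpotent. If $e\notin\mathrm{SS}(\mathcal C)$, then $\mathrm{Whit}_e(\mathcal C)=0$. If $G\cdot e$ is a maximal orbit in $\mathrm{SS}(\mathcal C)$, then $\mathrm{Whit}_e(\mathcal C)\ne0$.*

They remark that the vanishing statement holds without nilpotence, and that they do not know whether the converse does. For representations of $p$-adic groups, an analogous statement covering non-maximal orbits was recently obtained by Deng [De].

### New results

**Theorem 1.** *For every dualizable $G$-category $\mathcal C$ and every $e\in\mathcal N$,*
$$\mathrm{Whit}_e(\mathcal C)\neq0\iff e\in\mathrm{SS}(\mathcal C).$$

To see the rest of $\mathrm{SS}(\mathcal C)$, we record which infinitesimal characters contribute to a Whittaker model. Let $\mathfrak Z$ be the centre of $U$, and let $\pi:\mathfrak g\to\mathfrak g/\!/G=\operatorname{Spec}\operatorname{gr}\mathfrak Z$ be the quotient map. For an ideal $J\subset\mathfrak Z$, let $\mathrm{As}(J)\subset\mathfrak g/\!/G$ be the zero set of $\operatorname{gr}J$.

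For a prime $\mathfrak q\subset\mathfrak Z$ with residue field $\kappa(\mathfrak q)$, put $D_{\mathfrak q}=D_G\otimes^{\mathbf L}_{\mathfrak Z}\kappa(\mathfrak q)$. Let $\sigma_e(\mathcal C)$ be the set of primes for which the functor
$$\mathrm{Av}_*^{N,\psi}(D_{\mathfrak q}\star-):\mathcal C\to\mathrm{Whit}_e(\mathcal C)$$
is nonzero, and set
$$W_e(\mathcal C)=\overline{\textstyle\bigcup_{\mathfrak q\in\sigma_e(\mathcal C)}\mathrm{As}(\mathfrak q)}\subset\mathfrak g/\!/G.$$

**Theorem 2.** *Let $\mathcal C$ be any dualizable $G$-category.*

*(a) If $S_e=e+\mathfrak g^f$ is the Slodowy slice, then $\pi(\mathrm{SS}(\mathcal C)\cap S_e)=W_e(\mathcal C)$.*

*(b) Let $x=s+n$ be the Jordan decomposition of an arbitrary $x\in\mathfrak g$. Let $P=LN_P$ be a parabolic with Levi factor $L=Z_G(s)$, and regard $\mathcal C^{N_P}$ as an $L$-category. With $\pi_L:\mathfrak l\to\mathfrak l/\!/L$ the quotient map,*
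$$x\in\mathrm{SS}(\mathcal C)\iff\pi_L(s)\in W_n(\mathcal C^{N_P}).$$

Thus the vanishing or nonvanishing of Whittaker functors determines the whole singular support. The method also answers three other questions of [DF].

**Theorem 3.**

*(a) For a smooth irreducible $G$-variety $X$ with moment map $\mu$, one has $\mathrm{SS}(D(X))=\overline{\mu(T^*X)}$.*

*(b) For every dualizable $\mathcal C$, the singular support $\mathrm{SS}^{\rm HC}(\mathcal C)$ defined by Harish-Chandra bimodules equals $\mathrm{SS}(\mathcal C)$.*

*(c) For every cone $Z\subset\mathcal N$ and every twist $\chi$ defined over $k$, the inclusion*
$$D(G/B,\chi)\otimes_{\mathcal H_{G,\chi}}\mathcal H_{G,\chi,Z}\hookrightarrow D_Z(G/B,\chi)$$
*of [DF, §1.8] is an equivalence.*

In [DF], parts (a) and (b) are obtained in the nilpotent case (§§1.4, 1.11), and part (c) for holonomic objects. Our proof of (c) rests on a theorem of Losev [L2].

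The main idea is to convolve matrix coefficients with the free module $D_G$. The result is again a matrix coefficient, and its cohomology groups are Harish-Chandra bimodules, on which Whittaker reduction is exact.

## 2. Matrix coefficients and annihilators

### Annihilator varieties

Write $V(M)$ for the associated variety of a finitely generated $U$-module. For a two-sided ideal $I$, put $V(I)=V(U/I)$; this is a cone. For any $U$-module $M$, set
$$A(M)=\bigcup_{M'\subset M\text{ finitely generated}}V(\operatorname{Ann}M').$$
This union of cones need not be closed. For a complex, we apply $A$ to its cohomology.

A *Harish-Chandra bimodule* is a left $U$-module with a compatible algebraic $G$-action. Its right action is $vx=xv-\operatorname{ad}_xv$. We assume neither finite generation nor a central character. Every such bimodule is a union of finitely generated ones.

**Lemma 2.1.**

*(i) If $M'\subset M$, then $A(M)=A(M')\cup A(M/M')$. Also $A(\bigoplus M_i)=\bigcup A(M_i)$.*

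*(ii) If $Y\ne0$ is a locally finite $\mathfrak g$-module, then $A(Y\otimes M)=A(M)$.*

*(iii) If $K$ is a finitely generated Harish-Chandra bimodule and $I$ is its left or right annihilator, then $V(I)=V(K)=A(K)$.*

*Proof.* (i) Use that $U$ is noetherian and that $V(II')=V(I)\cup V(I')$.

(ii) We may assume $\dim Y<\infty$ and that $M$ is finitely generated, with annihilator $I$. Then $U/\operatorname{Ann}(Y\otimes M)$ embeds in the left module $\operatorname{End}(Y)\otimes U/I$, whose associated variety is $V(I)$. For the other inclusion, use $M\subset Y^*\otimes Y\otimes M$.

(iii) Choose a finite-dimensional $G$-stable generating subspace $Y$. Then $U_{\le m}Y=YU_{\le m}$, so the left and right associated varieties agree. The ideal $I$ is the annihilator of $Y$, so $U/I$ embeds in $K^{\dim Y}$. ∎

By (i), the complexes for which $A$ lies in a given set are closed under colimits.

### Convolution with $D_G$

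Define $\lambda,\rho:U\to D_G$ by
$$\lambda(x)f(g)=\partial_t|_0\,f(e^{-tx}g),\qquad \rho(x)f(g)=\partial_t|_0\,f(ge^{tx}).$$
For a $U$-module $M$, let $\Phi(M)$ be the $D_G$-module $\mathcal O(G)\otimes M$ on which $\lambda(\mathfrak g)$ acts diagonally. Define $\Phi'(M)$ in the same way using $\rho$. Both functors are exact.

If $M$ has a good filtration $M_m$, then $\mathcal O(G)\otimes M_m$ is a good filtration of either module. Hence their characteristic varieties are $G\times V(M)$ in the respective trivializations of $T^*G$.

**Lemma 2.2.** *For $F\in D(G)$ one has $F\star D_G\simeq\Phi(F|_\lambda)$ and $D_G\star F\simeq\Phi'(F|_\rho)$.*

*Proof.* Multiplication $m:G\times G\to G$ is a principal bundle with vertical vector fields $\rho(x)\otimes1+1\otimes\lambda(x)$. So $F_1\star F_2$, the relative de Rham complex, is the Chevalley–Eilenberg complex $C_\bullet(\mathfrak g,F_1\otimes F_2)$ for this action. Functions act through $m^*$, and $\lambda$ acts on the first factor.

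Since $D_G=\lambda(U)\otimes\mathcal O(G)$ is free over $\lambda(U)$, we get $F\star D_G\simeq F\otimes\mathcal O(G)$. The map $f\otimes v\mapsto m^*(f)(v\otimes1)$ from $\Phi(F|_\lambda)$ commutes with $\mathcal O(G)$ and $\lambda$. It is bijective because $(a,b)\mapsto(a,ab)$ is an automorphism of $G\times G$. The other formula is symmetric. ∎

Let $u\mapsto u^t$ be the anti-automorphism of $U$ with $x^t=-x$. It does not change $V(I)$ or $\mathrm{As}(J)$.

**Lemma 2.3.** *With $U$ acting through $\rho$ and $G$ acting by right translations, $\Phi(M)$ is a Harish-Chandra bimodule, and $A(\Phi(M)|_\rho)=A(M)$.*

*Proof.* View elements of $\Phi(M)$ as maps $\varphi:G\to M$. At the point $g$, the vector field $\rho(x)$ equals $-\lambda(\operatorname{Ad}_gx)$. Hence
$$(\rho(x)\varphi)(g)=\partial_t|_0\,\varphi(ge^{tx})-(\operatorname{Ad}_gx)\varphi(g).$$
This action is compatible with right translations, and the resulting right action is
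$$(\varphi u)(g)=\operatorname{Ad}_g(u^t)\,\varphi(g).$$

We may assume $M$ is finitely generated, with annihilator $I$. Then $I^t$ kills $\Phi(M)$ on the right. Let $K$ be the sub-bimodule generated by the constant maps whose values are finitely many generators of $M$, and let $I'$ be its right annihilator. Evaluating at $g=1$ shows that the two-sided ideal $(I')^t$ kills those generators. So $I'=I^t$, and Lemma 2.1(iii) finishes the proof. ∎

For a $D_G$-module $F$, the surjection $\Phi(F|_\lambda)\to F$ gives $A(F|_\rho)\subset A(F|_\lambda)$. By symmetry these sets are equal, and we denote them by $A(F)$.

### Singular support

Let $\mathcal M(\mathcal C)$ be the class of objects $\mathrm{MC}(c,\phi)$, and let $\iota$ be inversion on $G$. The projection formula gives
$$\mathrm{MC}(B\star c,\phi)=\mathrm{MC}(c,\phi)\star\iota B,\qquad \mathrm{MC}(c,\phi(B\star-))=\iota B\star\mathrm{MC}(c,\phi).$$
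So $\mathcal M(\mathcal C)$ is closed under convolution on both sides. Since $\mathcal C$ is dualizable, its continuous functionals detect zero objects. Therefore
$$B\text{ acts by zero on }\mathcal C\iff F\star\iota B=0\text{ for all }F\in\mathcal M(\mathcal C).\tag{1}$$
Put $A(\mathcal C)=\bigcup_{F\in\mathcal M(\mathcal C)}A(F)$.

**Proposition 2.4.** $\mathrm{SS}(\mathcal C)=\overline{A(\mathcal C)}$.

*Proof.* It suffices to prove, for a cone $Z$ and $F\in D(G)$, that
$$D_G\star F\star D_G\in D_Z(G)\ \Longrightarrow\ A(F)\subset Z\ \Longrightarrow\ F\in D_Z(G).\tag{2}$$
The cohomology modules of $D_G\star F\star D_G$ are $\Phi'(\Phi(H^iF)|_\rho)$. They contain $\Phi'(K)$ for every finitely generated sub-bimodule $K\subset\Phi(H^iF)$. This submodule has characteristic variety $G\times V(K)$, so Lemma 2.3 gives the first implication.

If $A(F)\subset Z$, each cyclic submodule of $H^iF$ is a quotient of some $D_G/D_G\lambda(I)$ with $V(I)\subset Z$. This gives the second. ∎

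## 3. Geometry near a nilpotent orbit

Put $\Sigma=e+\mathfrak n^\perp$ and $\Omega=G\cdot\Sigma$. Since $\Sigma=N\cdot S_e$ by [GG, Lemma 2.1], we also have $\Omega=G\cdot S_e$.

**Lemma 3.1.** *The map $G\times\Sigma\to\mathfrak g$ is smooth. The set $\Omega$ is open and stable under dilations. A cone meets $\Omega$ if and only if it contains $e$.*

*Proof.* Let $t\in\mathbb G_m$ act on $\mathfrak g(i)$ by $t^{2-i}$. This action is a dilation composed with a conjugation, so it preserves every cone. It preserves $\Sigma$ and contracts it to $e$, because $\mathfrak n^\perp\subset\mathfrak g(\le1)$. This proves stability under dilations and the last assertion.

The differential at $(1,y)$ has image $[\mathfrak g,y]+\mathfrak n^\perp=(\mathfrak g^y\cap\mathfrak n)^\perp$. It is onto at $y=e$, since $\mathfrak g^e\subset\mathfrak g(\ge0)$. By contraction it is onto everywhere. ∎

**Lemma 3.2.** *Let $Y$ be an irreducible cone containing $e$. Then $\pi(Y\cap\Omega)=\pi(Y)$, and $Y\setminus\Omega$ has codimension at least $2$ in $Y$. Consequently $\pi(Z\cap\Omega)$ is closed for every cone $Z$.*

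*Proof.* Let $d$ be the largest orbit dimension in $Y$, attained on the open subset $Y^\circ$. Each fibre of $\pi$ has finitely many orbits. Hence $\dim Y=d+\dim\pi(Y)$, and every component of every fibre of $Y\to\pi(Y)$ is the closure of a $d$-dimensional orbit.

The irreducible set $Y^\circ$ lies in a sheet, and a sheet contains exactly one nilpotent orbit [BK]. So $Y\cap\mathcal N$ is the closure of a single $d$-dimensional orbit $\mathbb O$.

For $y\in Y^\circ$, the same reasoning shows that the cone $\overline{k^\times Gy}\subset Y$ contains a $d$-dimensional nilpotent orbit. It therefore contains $\mathbb O$, and hence $e$. So $k^\times Gy$ meets the open set $\Omega$, which means $y\in\Omega$.

Thus $Y^\circ\subset\Omega$. The first two claims follow, since orbits have even dimension. Finally, $\pi(Z\cap\Omega)$ is the union of the closed sets $\pi(Y)$ over the components $Y$ of $Z$ containing $e$. ∎

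## 4. Homology of Harish-Chandra bimodules

Let $U_\hbar=\bigoplus U_{\le m}\hbar^m$, and write $\tilde x=\hbar x$ for $x\in\mathfrak g$. Let $K$ be a finitely generated Harish-Chandra bimodule. A *lattice* $R\subset K[\hbar^{\pm1}]$ is the Rees module of a $G$-stable good filtration. It is finitely generated over $U_\hbar$ on either side, and $\tilde xv-v\tilde x=\hbar\operatorname{ad}_xv$. The quotient $R/\hbar R$ is a $G$-equivariant coherent sheaf on $\mathfrak g$ with support $V(K)$.

We treat two cases together. The triple $(\mathfrak a,\theta,\Xi)$ is either $(\mathfrak n,\psi,\Sigma)$ or $(\mathfrak n_P,0,\mathfrak p)$, where $P=LN_P$ is a parabolic. In both cases $\Xi$ is cut out by the functions $x-\theta(x)$, $x\in\mathfrak a$.

The Lie algebra $\mathfrak a[\hbar]$, with bracket $\hbar[\ ,\ ]$, acts on $R$ by left multiplication by $\tilde x-\theta(x)$. Let $H_j$ be the homology of its Chevalley–Eilenberg complex $\bigwedge^\bullet\mathfrak a\otimes R$. Each $H_j$ is a finitely generated right $U_\hbar$-module. We need three facts.

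**(F1)** *$H_j$ is generated by a finite-dimensional subspace stable under right multiplication by all $\tilde x-\theta(x)$, $x\in\mathfrak a$.*

Indeed, a Lie algebra acts trivially on its own homology. So this right multiplication equals $-\hbar\operatorname{ad}_x$ on $H_j$. Here $\operatorname{ad}$ is the derivative of the algebraic action of the unipotent group $\exp\mathfrak a$ on the complex. All sufficiently long products of these operators therefore kill any given vector.

**(F2)** *There are exact sequences*
$$0\to H_j/\hbar H_j\to\operatorname{Tor}_j^{k[\mathfrak g]}(R/\hbar R,k[\Xi])\to\ker(\hbar|H_{j-1})\to0.$$

This holds because the complex reduces modulo $\hbar$ to a Koszul complex.

**(F3)** *For $j>0$, the Tor sheaf vanishes at each $y\in\Xi$ such that $G\times\Xi\to\mathfrak g$ is smooth at $(1,y)$.*

Indeed, by equivariance the derived pullback of $R/\hbar R$ along this map is $\mathcal O_G\boxtimes(R/\hbar R\otimes^{\mathbf L}k[\Xi])$.

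In both cases the complex will be graded with $\deg\hbar>0$. Then $\hbar-1$ is injective on each $H_j$, so
$$H_j/(\hbar-1)H_j=H_j(\mathfrak a,K\otimes k_{-\theta}).$$

### Whittaker homology

Put $\mathrm{Wh}(K)=H_0(\mathfrak n,K\otimes k_{-\psi})$. The next lemma is essentially due to Ginzburg [Gi, §4] and Losev [L1]. We include a proof to make clear that no central character is needed.

**Lemma 4.1.** *For any Harish-Chandra bimodule $K$, one has $H_j(\mathfrak n,K\otimes k_{-\psi})=0$ for $j>0$. Thus $\mathrm{Wh}$ is exact on these bimodules. Moreover, $\mathrm{Wh}(K)\ne0$ if and only if $e\in A(K)$.*

*Proof.* First let $K$ be finitely generated. Use the Kazhdan grading: if $v$ has $h$-weight $i$, then $v\hbar^m$ has degree $i+2m$. Exterior generators in $\mathfrak g(i)$ have degree $i+2$. The differential preserves degrees.

The subalgebra $\mathfrak n$ has a graded complement inside $\mathfrak g(\ge-1)$, and the elements $\tilde x$ from this complement have positive degree. By (F1) and the PBW theorem, each $H_j$ is bounded below.

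By Lemma 3.1, (F2) and (F3), we have $H_j=\hbar H_j$ for $j>0$, so $H_j=0$. Also $H_0$ has no $\hbar$-torsion, so it is free over $k[\hbar]$. Hence $\mathrm{Wh}(K)\neq0$ exactly when $H_0/\hbar H_0=(R/\hbar R)|_\Sigma$ is nonzero. By Lemma 3.1 this means $e\in V(K)$.

The general case follows by taking filtered unions and using exactness. ∎

### Jacquet homology

Write $A_{\mathfrak l}$ for the invariant $A$ of $\mathfrak l$-modules. Put $\delta(x)=\det(\operatorname{ad}x|_{\mathfrak n_P})$ and $\mathfrak l^\circ=\{x\in\mathfrak l:\delta(x)\neq0\}$.

**Lemma 4.2.** *For any Harish-Chandra bimodule $K$, the set $A_{\mathfrak l}(H_j(\mathfrak n_P,K))\cap\mathfrak l^\circ$ is empty for $j>0$ and equals $A(K)\cap\mathfrak l^\circ$ for $j=0$.*

*Proof.* First let $K$ be finitely generated, and use the PBW grading. Decompose $H_j=\bigoplus_\nu H_j^\nu$ into weight spaces for the connected centre of $L$. The symmetric algebra of the opposite nilradical has finite-dimensional weight spaces. So (F1) and the PBW theorem show that each $H_j^\nu$ is finitely generated over $U_\hbar(\mathfrak l)$.

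Consequently $H_j(\mathfrak n_P,K)^\nu$ is a finitely generated Harish-Chandra bimodule for $L$. The quotient of $H_j^\nu$ by its $\hbar$-torsion is a lattice in it.

If $y\in\mathfrak p$ projects into $\mathfrak l^\circ$, then $\mathfrak g^y\cap\mathfrak n_P=0$, so $G\times\mathfrak p\to\mathfrak g$ is smooth at $(1,y)$. By (F2) and (F3), a power of $\delta$ kills $H_j/\hbar H_j$ for $j>0$, and also kills $\ker(\hbar|H_0)$. With Lemma 2.1(iii), this proves the claim for $j>0$.

It also shows that, on $\mathfrak l^\circ$, the set $A_{\mathfrak l}(H_0(\mathfrak n_P,K))$ is the support of $(R/\hbar R)|_{\mathfrak p}$ as a $k[\mathfrak l]$-module. That support is the closure of the image of $V(K)\cap\mathfrak p$ in $\mathfrak l$. A central cocharacter of $L$ contracts $\mathfrak p$ onto $\mathfrak l$, so this image is $V(K)\cap\mathfrak l$.

For general $K$, take filtered unions. The claim for $j>0$ is immediate. For $j=0$, note that if $K'\subset K$, the kernel of $H_0(\mathfrak n_P,K')\to H_0(\mathfrak n_P,K)$ is a quotient of $H_1(\mathfrak n_P,K/K')$. So it contributes no points of $\mathfrak l^\circ$. ∎

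## 5. Proof of Theorem 1

Since $N$ is unipotent, $\mathrm{Whit}_e(\mathcal C)$ is the image of the idempotent functor $\epsilon\star-$, where $\epsilon$ is the pushforward to $G$ of a rank one character D-module on $N$ (see [Be]). Put $E=\iota\epsilon$. The relative de Rham complex of $G\times N\to G$ gives
$$F\star E\simeq C_\bullet\big(\mathfrak n,\ F|_\rho\otimes\mathcal O(N)\otimes k_{-\psi}\big).\tag{3}$$
The opposite sign convention for $\psi$ replaces $e$ by $-e$. This affects nothing, since all our sets are conical.

**Lemma 5.1.** *For $F\in D(G)$, the space $H^i(F\star D_G\star E)$ has an exhaustive increasing filtration whose successive quotients are copies of $\mathrm{Wh}(\Phi(H^iF))$. In particular,*
$$F\star D_G\star E\ne0\iff e\in A(F).$$
*If $e\notin A(F)$, then also $F\star E=0$.*

*Proof.* By Lemmas 2.2 and 2.3, $K^i=H^i(F\star D_G)=\Phi(H^iF)$ is a Harish-Chandra bimodule with $A(K^i)=A(H^iF)$.

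The $\mathfrak n$-module $\mathcal O(N)$ has an exhaustive filtration with trivial one-dimensional quotients. By Lemma 4.1, $K^i\otimes\mathcal O(N)\otimes k_{-\psi}$ has no higher $\mathfrak n$-homology, and its $H_0$ is filtered by copies of $\mathrm{Wh}(K^i)$.

Apply (3) to $F\star D_G$. The spectral sequence converges even for unbounded $F$, because $\bigwedge^\bullet\mathfrak n$ has finite length. It degenerates, which gives the first two assertions.

The last assertion holds because $D_G$ generates $D(G)$, including its monoidal unit, under shifts and colimits. ∎

If $e\notin A(\mathcal C)$, then Lemma 5.1 and (1) give $\mathrm{Whit}_e(\mathcal C)=0$. If $e\in A(F)$ for some $F\in\mathcal M(\mathcal C)$, then $F\star D_G$ is a matrix coefficient not killed by $-\star E$. So $\mathrm{Whit}_e(\mathcal C)\ne0$ by (1).

By Proposition 2.4, it remains to show that $e\in\overline{A(\mathcal C)}$ implies $e\in A(\mathcal C)$. The open neighbourhood $\Omega$ of $e$ meets one of the cones whose union is $A(\mathcal C)$. By Lemma 3.1, that cone contains $e$. This proves Theorem 1. ∎

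## 6. Proof of Theorem 2

### Central support

The next proof modifies lattices in the manner of Langton [La]. The use of codimension-two finiteness follows an idea in [L1].

**Lemma 6.1.** *Let $K$ be a finitely generated Harish-Chandra bimodule such that $e\in V(K')$ for every nonzero sub-bimodule $K'$. Then every irreducible component of $V(K)$ contains $e$.*

*Proof.* We use the PBW grading, and start with any lattice $R_0$. Given $R_j$, let $T_j\subset R_j/\hbar R_j$ be the largest submodule supported outside $\Omega$. Define the lattice $R_{j+1}$ by requiring $\hbar R_{j+1}$ to be the preimage of $T_j$. Then
$$R_j\subset R_{j+1}\subset\hbar^{-1}R_j,\qquad R_{j+1}/R_j\cong T_j.$$
It suffices to show that some $T_j$ vanishes, for then every component of $V(K)$ meets $\Omega$.

The modules $Q_j=R_j/\hbar R_{j+1}$ have no sections supported outside $\Omega$. The natural maps $Q_j\to Q_{j+1}$ are isomorphisms over $\Omega$. So the $Q_j$ form an increasing chain in $\Gamma(\Omega,Q_0)$.

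The closures of the associated points of $Q_0$ are irreducible cones meeting $\Omega$. By Lemma 3.2, the complement of $\Omega$ has codimension at least $2$ in each. Under this hypothesis, Grothendieck's finiteness theorem [EGA, §5.11] says that $\Gamma(\Omega,Q_0)$ is finitely generated over $k[\mathfrak g]$. After reindexing, we may therefore assume $Q_j=Q_0$ for all $j$.

Now $R_{j+1}=R_j+\hbar R_{j+2}$, so $\hbar:R_{j+2}/R_{j+1}\to R_{j+1}/R_j$ is onto. Suppose $T_0\ne0$. Then the lowest degree of $R_j$ tends to $-\infty$. Choose $j$ and a homogeneous $0\ne v\in R_j$ whose degree is below all degrees of $Q_0$. Then $v\in\hbar R_{j+1}$, and by iteration $v\in\hbar^iR_{j+i}$ for all $i$.

The $G$-stable $U_\hbar$-submodule $R'$ generated by $v$ is a lattice in a nonzero sub-bimodule $K'$, and $R'\subset\hbar^iR_{j+i}$ for all $i$. Since $R_j\cap K'[\hbar^{\pm1}]$ is finitely generated, we have $R'\cap\hbar^iR_j\subset\hbar R'$ for large $i$. So $R'/\hbar R'$ is a subquotient of $R_{j+i}/R_j$, and is supported outside $\Omega$. This contradicts $e\in V(K')$. ∎

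**Lemma 6.2.** *Let $K$ be a finitely generated Harish-Chandra bimodule, and let $J\subset\mathfrak Z$ be the annihilator of the right module $\mathrm{Wh}(K)$. Then $\mathrm{As}(J)=\pi(V(K)\cap\Omega)$.*

*Proof.* Dividing $K$ by its largest sub-bimodule whose variety omits $e$ changes neither side. So we may assume the hypothesis of Lemma 6.1.

For $z\in J$, exactness gives $\mathrm{Wh}(Kz)=\mathrm{Wh}(K)z=0$, hence $Kz=0$. Thus $J=I^G$, where $I$ is the right annihilator of $K$. Since $G$ is reductive, $\operatorname{gr}J=(\operatorname{gr}I)^G$, and so
$$\mathrm{As}(J)=\pi(V(I))=\pi(V(K)).$$
By Lemmas 6.1 and 3.2, this equals $\pi(V(K)\cap\Omega)$. ∎

### Proof of (a)

For $F\in\mathcal M(\mathcal C)$, put $X_F=F\star D_G\star E$. Let $\mathfrak Z$ act by right multiplication on the middle factor. Under Lemma 2.2, this is the right action of $\mathfrak Z$ on the bimodules $\Phi(H^iF)$, up to the harmless automorphism $z\mapsto z^t$. The filtration in Lemma 5.1 respects it.

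By (1), up to the same automorphism, $\sigma_e(\mathcal C)$ is the set of $\mathfrak q$ such that $X_F\otimes^{\mathbf L}_{\mathfrak Z}\kappa(\mathfrak q)\neq0$ for some $F$.

Over a noetherian commutative ring, a complex vanishes if all its derived residue-field fibres vanish [Ne, Lemma 2.12]. Apply this to the localizations of $X_F$. It shows that a prime lies in $\bigcup_F\operatorname{Supp}H^*(X_F)$ exactly when it contains a prime of $\sigma_e(\mathcal C)$. Since $\mathrm{As}$ reverses inclusions, these two sets of primes give the same union of sets $\mathrm{As}(\mathfrak q)$.

By Lemmas 5.1 and 4.1, $\operatorname{Supp}H^i(X_F)$ is the union of the supports of $\mathrm{Wh}(K)$ over finitely generated $K\subset\Phi(H^iF)$. Each $\mathrm{Wh}(K)$ is a finitely generated right $U$-module, so its support consists of the primes containing its annihilator $J\subset\mathfrak Z$. Also $\bigcup_{\mathfrak q\supset J}\mathrm{As}(\mathfrak q)=\mathrm{As}(J)$, because $J$ contains a product of such primes. Lemmas 6.2 and 2.3 now give
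$$\bigcup_{\mathfrak q\in\sigma_e(\mathcal C)}\mathrm{As}(\mathfrak q)=\pi(A(\mathcal C)\cap\Omega).$$
By Proposition 2.4, the right side is dense in $\pi(\mathrm{SS}(\mathcal C)\cap\Omega)=\pi(\mathrm{SS}(\mathcal C)\cap S_e)$. This set is closed by Lemma 3.2. ∎

### Proof of (b)

The category $\mathcal C'=\mathcal C^{N_P}$ is a retract of $\mathcal C$. So it is dualizable, and its continuous functionals extend to $\mathcal C$.

**Proposition 6.3.** *For any parabolic $P=LN_P$, one has $\mathrm{SS}(\mathcal C')\cap\mathfrak l^\circ=\mathrm{SS}(\mathcal C)\cap\mathfrak l^\circ$.*

*Proof.* Let $E_P$ be the averaging idempotent for $N_P$, and let $i:L\to G$ be the inclusion. The matrix coefficients of $\mathcal C'$ are the objects $i^!F'$, where $F'=F\star E_P$ and $F\in\mathcal M(\mathcal C)$. With $\mathfrak l$ acting through $\rho$, we claim that
$$A(\mathcal C')=\bigcup_{F'}A_{\mathfrak l}(F')=\bigcup_{F\in\mathcal M(\mathcal C)}A_{\mathfrak l}(F\star D_G\star E_P).\tag{4}$$

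Each cohomology module of $i^!F'$ has a finite filtration by subquotients of modules $\operatorname{Tor}_j^{\mathcal O(G)}(\mathcal O(L),H^mF')$. By the bar resolution, these are subquotients of $\mathcal O(L)\otimes\mathcal O(G)^{\otimes j}\otimes H^mF'$. So $A(i^!F')\subset A_{\mathfrak l}(F')$ by Lemma 2.1.

Conversely, $i^!(D_G\star F')=\mathcal O(L)\otimes F'$ is a matrix coefficient of $\mathcal C'$, so $A_{\mathfrak l}(F')\subset A(\mathcal C')$. The second equality in (4) holds because $F\star D_G\in\mathcal M(\mathcal C)$ and $D_G$ generates $D(G)$.

Fix $x\in\mathfrak l^\circ$. Call an $\mathfrak l$-module $M$ *negligible* if $x\notin A_{\mathfrak l}(M)$. As in (3),
$$F\star D_G\star E_P\simeq C_\bullet\big(\mathfrak n_P,\ \Phi(F)|_\rho\otimes\mathcal O(N_P)\big).$$
Here $\mathfrak l$ acts diagonally, up to a character. Filter $\mathcal O(N_P)=\mathcal O(P/L)$ by $P$-submodules whose successive quotients are finite-dimensional and trivial for $N_P$.

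Let $K=\Phi(H^mF)$. By Lemmas 4.2 and 2.1, the higher $\mathfrak n_P$-homology of $K\otimes\mathcal O(N_P)$ is negligible, and its $H_0$ is negligible exactly when $x\notin A(K)$. The spectral sequence thus degenerates modulo negligible modules, and gives
$$x\in A_{\mathfrak l}(F\star D_G\star E_P)\iff x\in A(F).$$
By (4), $A(\mathcal C')\cap\mathfrak l^\circ=A(\mathcal C)\cap\mathfrak l^\circ$.

Finally, $G\times\mathfrak l^\circ\to\mathfrak g$ is smooth, hence open, so taking preimages commutes with closure. Proposition 2.4 finishes the proof. ∎

Now let $x=s+n$ and $L=Z_G(s)$. Then $x\in\mathfrak l^\circ$. So $x\in\mathrm{SS}(\mathcal C)$ if and only if $x\in Z':=\mathrm{SS}(\mathcal C')$.

Let $\Omega_n\subset\mathfrak l$ be the open set attached to $n$ as in §3. It is stable under translation by the central element $s$, and $\pi_L^{-1}(\pi_L(s))=s+\mathcal N_L$. By part (a) for $L$, we have $\pi_L(s)\in W_n(\mathcal C')$ exactly when $s+n'\in Z'$ for some nilpotent $n'\in\Omega_n$.

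Any such $n'$ satisfies $n\in\overline{L\cdot n'}$ by Lemma 3.1. Since $Z'$ is closed and $L$-stable, the condition is equivalent to $s+n\in Z'$. ∎

## 7. Proof of Theorem 3

### (a) The moment map

Put $Z=\overline{\mu(T^*X)}$. The inclusion $Z\subset\mathrm{SS}(D(X))$ is already noted in [DF, §1.4]. It follows by pulling the sheaf $\mathcal D_X$ back along the smooth action map.

Let $I_X$ be the kernel of $U\to\Gamma(X,\mathcal D_X)$. We first show $V(I_X)\subset Z$, by an argument due to Knop [Kn].

By Sumihiro's theorem [Su], $X$ has an equivariant completion $\bar X$. Let $\tilde X\subset\bar X\times\mathrm{Gr}(\mathfrak g)$ be the closure of the graph of the rational map sending $y$ to its stabilizer $\mathfrak g_y$. Let $\mathcal Q$ be the tautological quotient bundle of $\mathfrak g\otimes\mathcal O_{\tilde X}$. Put
$$\mathcal U_m=\mathcal O_{\tilde X}\cdot U_{\le m}\subset\mathcal End_k(\mathcal O_{\tilde X}).$$
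The map $\operatorname{Sym}^m\mathcal Q\to\mathcal U_m/\mathcal U_{m-1}$ is onto and generically injective. Since $\tilde X$ is integral, it is an isomorphism.

The total space of $\mathcal Q^*$ is closed in $\tilde X\times\mathfrak g$, so it is proper over $\mathfrak g$. Its generic fibres $\mathfrak g_y^\perp$ lie in $Z$. Hence $\Gamma(\tilde X,\operatorname{Sym}\mathcal Q)$ is a finitely generated $k[\mathfrak g]$-module supported on $Z$. It contains the associated graded of $U/I_X$ for the filtration induced by $\mathcal U_\bullet$. That filtration is therefore good, and $V(I_X)\subset Z$.

The matrix coefficients of $D(X)$ are $p_{G*}(a^!c\otimes^!p_X^!c')$, where $a(g,y)=g^{-1}y$ and $c,c'\in D(X)$. By Čech resolutions and continuity, we may take $c,c'$ to be direct images of D-modules $M,M'$ on affine open subsets $X_1,X_2$.

The variety $Y=\{(g,y):g^{-1}y\in X_1,\ y\in X_2\}$ is closed in $G\times X_1\times X_2$. The matrix coefficient is the relative de Rham complex of $Y\to G$ with coefficients in $a^*M\otimes M'$. Its terms, as $\rho(\mathfrak g)$-modules, are quotients of
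$$\mathcal O(G)\otimes\Gamma(X_1,M)\otimes\Gamma(X_2,\Omega_{X_2}^j\otimes M').$$
Here $U$ acts locally finitely on the first factor, through $U/I_X$ on the second, and trivially on the third. Lemma 2.1 gives $A(D(X))\subset V(I_X)\subset Z$, and Proposition 2.4 applies. ∎

### (b) Harish-Chandra singular support

By definition [DF, §1.11], $\mathrm{SS}^{\rm HC}(\mathcal C)$ is the smallest cone containing the associated varieties of all objects in the image of
$$\operatorname{End}(\mathcal C^{G,w})\to\mathrm{HC}=D(G)^{G\times G,w}.$$
This functor is obtained from $\mathrm{MC}$ by taking weak $G\times G$-invariants.

The forgetful functor $\mathrm{HC}\to D(G)$ is $K\mapsto\Phi(K)$, and $\Phi(K)\in D_Z(G)$ exactly when $A(K)\subset Z$. Hence $\mathrm{SS}^{\rm HC}(\mathcal C)\subset\mathrm{SS}(\mathcal C)$.

Weak averaging followed by the forgetful functor is convolution with $D_G$. So for $F\in\mathcal M(\mathcal C)$, the object $D_G\star F\star D_G$ underlies a Harish-Chandra matrix coefficient. The reverse inclusion now follows from (2). ∎

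### (c) The flag variety

We use two known results.

- By [DF, §1.8], the left side of the inclusion in Theorem 3(c) consists exactly of the objects whose pullback $F$ to $G$ is killed by right Whittaker averaging for every nilpotent $e\notin Z$.
- Let $\bar U$ be the quotient of $U$ by a central character, over $\mathbb C$. By [L2, Theorems 1.1(1) and 1.3], $\bar U$ has finite length as a bimodule, and $V(\operatorname{Ann}S)=\overline{G\cdot V(S)}$ for every simple $\bar U$-module $S$.

We claim that a finitely generated $\bar U$-module $M$ with $V(M)\subset Z$ satisfies $A(M)\subset Z$. Associated varieties and annihilators commute with field extension, so we may assume $k=\mathbb C$.

Ideals of $\bar U$ with variety in $Z$ are closed under products. By finite length there is a smallest such ideal $J$, and $J^2=J$. If $JM\ne0$, it has a simple quotient $S$, and $JS=S$. But $V(\operatorname{Ann}S)\subset Z$ by Losev's theorem, so $JS=0$. This contradiction shows $JM=0$ and proves the claim.

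Now let $\mathcal F$ be a coherent module in $D_Z(G/B,\chi)$, with pullback $F$ to $G$. Choose a regular dominant lift of the twist, and put $M=\Gamma(G/B,\mathcal F)$. Then $M$ is finitely generated and generates $\mathcal F$ over $\mathcal O$, by Beilinson–Bernstein localization. Also $V(M)$ lies in the moment map image of the characteristic variety of $\mathcal F$ [BB, §1.9], hence in $Z$.

So $F|_\lambda$ is a quotient of $\mathcal O(G)\otimes M$. The claim and Lemma 2.1 give $A(F)\subset Z$. Passing to unions and to cohomology, the same holds for every object of $D_Z(G/B,\chi)$. By Lemma 5.1, the Whittaker averages of such an object vanish for all nilpotent $e\notin Z$. The first quoted result finishes the proof. ∎
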